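\documentclass[10pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\Scal}{S}
\DeclareMathOperator{\Ricci}{Ric}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\bigO}{O}
\DeclareMathOperator{\smallo}{o}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\grd}{g_{\mathrm{rd}}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Positive mass for GJMS operators]{Positive mass and maximum principle for GJMS operators on locally conformally flat manifolds}
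\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $(M,g)$ be a closed locally conformally flat manifold of positive Yamabe type and dimension $n>2k$. For $k=3$, we prove that positivity of the sixth order Yamabe invariant forces the Green's function of the GJMS operator to be positive, and its mass to be positive unless $M$ is conformal to the round sphere. The same holds if the $Q$-curvatures of orders two, four and six are nonnegative and the last is not identically zero. Up to a conformal change, each hypothesis is equivalent to the bound $\delta<(n-6)/2$ on the Poincar\'e exponent. For every $k\ge4$ we show that positivity of the Yamabe invariant is no longer enough. In all orders, we prove the positive mass theorem whenever the Green's function remains nonnegative on finite covers. This happens exactly when $\delta<(n-2k)/2$, and we characterize it by a pointwise curvature condition.
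\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k\ge1$ and a closed connected Riemannian manifold $(M,g)$ of dimension $n>2k$, and put $s_k:=\frac n2-k$. The GJMS operator $P_{2k}=P_{2k,g}$ of Graham, Jenne, Mason and Sparling \cite{GJMS} is formally self-adjoint and has principal part $\Delta_g^k$, where $\Delta_g=-\dvg_g\nabla$. Under a conformal change of the metric it obeys the rule
\begin{equation}\label{cov}
P_{2k,g}\big(e^{s_kw}f\big)=e^{(n-s_k)w}\,P_{2k,e^{2w}g}f\qquad\text{for all }f,w\in C^\infty(M).
\end{equation}
Thus $P_2$ is the conformal Laplacian and $P_4$ is the Paneitz operator. The function $Q_{2k}:=s_k^{-1}P_{2k}(1)$ is the $Q$-curvature of order $2k$. A recent survey is Case and Gover \cite{CaseGover}.
\medskip

Conformal metrics with constant positive $Q_{2k}$ correspond to solutions of
\begin{equation}\label{eq:Q}
P_{2k}u=u^{\frac{n+2k}{n-2k}},\qquad u>0\quad\text{in }M,
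\end{equation}
and the associated Yamabe invariant is
$$
Y_k(M,g):=\inf_{u\in C^\infty(M),\,u>0}\ \|u\|_{L^{2n/(n-2k)}}^{-2}\int_Mu\,P_{2k}u\,dv_g .
$$
The theory of eq. \eqref{eq:Q} for general $k$ rests on two hypotheses. The first is the \emph{positivity condition}:
\begin{equation}\label{positivity}
Y_k(M,g)>0,\quad \ker P_{2k}=\{0\},\quad\text{and the Green's function $G_{2k}$ of $P_{2k}$ is positive.}
\end{equation}
The second concerns the \emph{mass}. If the metric is flat near a point $p$, the mass is the number $\mathfrak m_k(p)$ in the expansion
$$
G_{2k}(x,p)=b_{n,k}\,d_g(x,p)^{2k-n}+\mathfrak m_k(p)+\smallo(1)\qquad\text{as }x\to p,
$$
where $b_{n,k}|x|^{2k-n}$ is the fundamental solution of $\Delta^k$ in $\R^n$. On locally conformally flat manifolds, Mazumdar and V\'etois \cite{MazVetois} showed that $Y_k$ is attained when \eqref{positivity} holds and the mass is positive. Mazumdar and Premoselli \cite{MazPrem} proved compactness under these two hypotheses, and the sharp compactness theorem of Gong, Kim and Wei \cite{GKW} also assumes a sign for the mass. Using the barycenter technique, Mazumdar and Ndiaye \cite{MazNdiaye} obtained a solution, possibly not minimizing, from \eqref{positivity} alone. They point to two open problems: to find geometric assumptions implying \eqref{positivity}, and to prove a positive mass theorem for $k\ge3$.
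\medskip

For $k=2$ both problems are solved when $Y_1>0$, by the works of Humbert and Raulot \cite{HumRau}, Gursky and Malchiodi \cite{GurMal}, Hang and Yang \cite{HangYang1,HangYang2}, and Gursky, Hang and Lin \cite{GHL}; see also Li \cite{Li}. For $k\ge3$, condition \eqref{positivity} has mostly been verified where $P_{2k}$ factorizes, namely on Einstein manifolds and on special Einstein products (Case and Malchiodi \cite{CaseMal}). Andrade, Piccione and Wei \cite{APW} conjectured that the maximum principle extends to $P_6$ under natural positivity assumptions in orders two, four and six. This was disproved by Gong, Li and Wei \cite{GLW}. They found a product metric on $\Sp^2\times\Sp^5$ with $Q_2,Q_4,Q_6>0$ and $P_6$ coercive, whose Green's function is not positive. Their example is not locally conformally flat.
\medskip

In this paper we treat both problems on locally conformally flat manifolds with $Y_1>0$. By Schoen and Yau \cite{SchoenYau}, such a manifold is the quotient $\Omega/\Gamma$ of a domain of $\Sp^n$ by a Kleinian group. We write $\delta=\delta(M,[g])$ for the Poincar\'e exponent of $\Gamma$. Our first result settles the sixth order case.

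\begin{theorem}\label{thm:six}
Let $(M,g)$ be a closed connected locally conformally flat manifold of dimension $n\ge7$ with $Y_1(M,g)>0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $Y_3(M,g)>0$.
\item[(b)] Some metric in $[g]$ has $Q_2\ge0$, $Q_4\ge0$, $Q_6\ge0$ and $Q_6\not\equiv0$.
\item[(c)] Some metric in $[g]$ has $Q_2>0$, $Q_4>0$ and $Q_6>0$.
\item[(d)] $P_6$ is coercive and its Green's function is positive.
\item[(e)] $\delta<\frac{n-6}2$.
\end{enumerate}
If they hold, the mass of $P_6$ is positive at every point, unless $(M,g)$ is conformal to the round sphere.
\end{theorem}

\begin{remark}
Under \textup{(b)} the assumption $Y_1>0$ is automatic. Otherwise $Q_2\equiv0$, and then $Q_4\ge0$ makes the metric flat by \eqref{Q4} below, so that $Q_6\equiv0$. We also show that $Y_3<0$ if $\delta>\frac{n-6}2$, and that $[g]$ contains a metric with $Q_6\equiv0$ if $\delta=\frac{n-6}2$.
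\end{remark}

Six is the last order in which the signs of $Y_1$ and $Y_k$ control the Green's function.

\begin{theorem}\label{thm:sharp}
For every $k\ge4$ there is a closed locally conformally flat manifold of dimension $2k+1$ with positive scalar curvature, $Q_{2k}>0$ and $Y_k>0$, on which \eqref{positivity} fails.
\end{theorem}

The next theorem holds in every order.

\begin{theorem}\label{thm:all}
Let $k\ge2$, and let $(M,g)$ be a closed connected locally conformally flat manifold of dimension $n>2k$ with $Y_1(M,g)>0$. The following are equivalent.
\begin{enumerate}
\item[(i)] On every finite cover of $M$, the operator $P_{2k}$ is invertible and its Green's function is nonnegative.
\item[(ii)] Some $\widehat g\in[g]$ has $Q_2\ge0$, $Q_{2k}\ge0$, $Q_{2k}\not\equiv0$, and satisfies
\begin{equation}\label{cone}
\Delta^{k-1}u\ge0\quad\text{whenever $\widehat g=u^{\frac4{n-2k}}|dx|^2$ in a conformal chart,}
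\end{equation}
where $\Delta$ is the Euclidean Laplacian.
\item[(iii)] $\delta<\frac{n-2k}2$.
\end{enumerate}
If they hold, then $P_{2k}$ is coercive, \eqref{positivity} holds, and the mass of $P_{2k}$ is positive at every point, unless $(M,g)$ is conformal to the round sphere.
\end{theorem}

\begin{remark}
Condition \eqref{cone} is a pointwise condition on the Schouten tensor and its derivatives; see Lemma \ref{lem:factor}. For $k=2$ it just says that the scalar curvature is nonnegative, so that \textup{(ii)} is the hypothesis of \cite{GurMal}. Note also that pointwise conditions lift to covers. In this class of manifolds, therefore, any pointwise curvature assumption that implies \eqref{positivity} also implies the positive mass theorem.
\end{remark}

Known results now give the following consequences.

\begin{corollary}\label{cor}
Assume the equivalent conditions of Theorem \ref{thm:six} with $k=3$, or those of Theorem \ref{thm:all}. Then:
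\begin{enumerate}
\item $Y_k(M,g)$ is attained by a smooth metric of constant positive $Q_{2k}$;
\item the set of solutions of eq. \eqref{eq:Q} is compact, unless $(M,g)$ is conformal to the round sphere;
\item $\pi_i(M)=0$ for $2\le i\le\frac n2+k-1$;
\item if $n\le2k+2$, a finite cover of $M$ is diffeomorphic to $\Sp^n$ or to a connected sum of copies of $\Sp^1\times\Sp^{n-1}$.
\end{enumerate}
\end{corollary}

The inequality $\delta<s_k$ was introduced into this problem by Qing and Raske \cite{QingRaske}. Taking it as a hypothesis, they wrote eq. \eqref{eq:Q} as an integral equation on $\Sp^n$ and proved existence and compactness. Our contribution is to derive this inequality from the operator or from its curvatures. That was done for $k=1$ by Schoen and Yau \cite{SchoenYau} and Nayatani \cite{Nayatani}, for $k=2$ by Chang, Hang and Yang \cite{CHY}, and for fractional orders below four by Zhang \cite{Zhang}. See Gonz\'alez \cite{Gonzalez} for the $\sigma_k$-curvatures. To our knowledge, no such result was available for $Q_{2k}$ with $k\ge3$.
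\medskip

Let us describe the proof of Theorem \ref{thm:six}. Each point $y$ of the limit set of $\Gamma$ defines a flat metric $e^{2b_y}g$ on $\Omega$, and hence a factorization of $P_{2k}$ into $k$ second order operators. The factors do not descend to $M$. However, they can be integrated by parts after averaging in $y$ against the Patterson--Sullivan measure. For $k=3$ the middle factor is the conformal Laplacian of $g$. Writing $t=|db_y|^2$ and $\langle\cdot\rangle$ for the average, we find
$$
\av{Q_6}=\Big(\frac{n-6}2-\delta\Big)\,\av{\big(Q_2+(\delta+2)t\big)\,P_2\big(Q_2+2t\big)} .
$$
We show that the last average is positive when $Q_2,Q_4\ge0$, and also when $g$ is Nayatani's metric. The first case gives (b)$\Rightarrow$(e). In the second case the left-hand side is the total $Q$-curvature, which gives (a)$\Rightarrow$(e).

For Theorem \ref{thm:all}, we pass to the limit along a tower of finite covers. Positivity makes the limiting Green's function integrable on $\Omega$. Integrability takes the place of the comparison principle used in order two, and identifies the limit with the Green's function of the sphere.
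\medskip

We make no claim about manifolds with nonzero Weyl tensor. For $k\ge4$, we also leave open whether positivity of all of $Q_2,\dots,Q_{2k}$ implies \eqref{positivity} in the locally conformally flat case. By Theorem \ref{thm:all}, this is the same as asking whether it implies $\delta<s_k$.
\medskip

Section \ref{sec:prelim} contains the background on Kleinian manifolds and the factorization. Section \ref{sec:green} studies the Green's function and its behavior under coverings. Section \ref{sec:average} establishes the averaging identities, and Section \ref{sec:six} the estimate in order six. Theorems \ref{thm:six} and \ref{thm:all} and Corollary \ref{cor} are proved in Section \ref{sec:proofs}. The examples of Theorem \ref{thm:sharp} are built in Appendix \ref{app}.

\section{Notations and preliminaries}\label{sec:prelim}

\subsection*{Notations:}
We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the quantities being varied, and $a\approx b$ if both $a\lesssim b$ and $b\lesssim a$. Once $k$ is fixed we abbreviate $s:=s_k$. For $x,y\in\Sp^n\subset\R^{n+1}$, $|x-y|$ is the chordal distance, and $\grd$ is the round metric. A dot denotes the inner product defined by $g$.
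\medskip

Let $J:=\Scal_g/(2(n-1))$, where $\Scal_g$ is the scalar curvature, and let $A:=(\Ricci_g-Jg)/(n-2)$ be the Schouten tensor. Then $\tr A=J$ and
\begin{equation}\label{Q4}
P_2=\Delta+s_1J,\qquad Q_2=J,\qquad Q_4=\Delta J-2|A|^2+\tfrac n2J^2 .
\end{equation}
Until the end of Section \ref{sec:proofs}, $(M,g)$ is closed, connected and locally conformally flat, with $n\ge5$ and $Y_1(M,g)>0$. We use the following theorem.

\begin{proposition}[Schoen and Yau {\cite[Section 4]{SchoenYau}}]\label{prop:SY}
The developing map identifies the universal cover of $M$ conformally with a domain $\Omega\subset\Sp^n$, and $\pi_1(M)$ with a discrete group $\Gamma$ of M\"obius transformations. The set $\Lambda:=\Sp^n\setminus\Omega$ is the limit set of $\Gamma$, and has Hausdorff dimension at most $(n-2)/2$.
\end{proposition}

We identify objects on $M$ with their $\Gamma$-invariant lifts. Letting $\Gamma$ act on the ball model of $\Hy^{n+1}$, set
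$$
|\gamma|:=e^{d_{\Hy}(0,\gamma0)},\qquad \delta:=\inf\Big\{\sigma>0:\sum_{\gamma\in\Gamma}|\gamma|^{-\sigma}<\infty\Big\}.
$$
Write $\grd=\rho^2g$ on $\Omega$, and let $|\gamma'|$ be the conformal factor of $\gamma$ on $\Sp^n$. Then
\begin{equation}\label{moebius}
\rho(\gamma x)=|\gamma'(x)|\,\rho(x),\qquad|\gamma x-\gamma y|^2=|\gamma'(x)|\,|\gamma'(y)|\,|x-y|^2 .
\end{equation}
Hence the kernel
$$
K(x,y):=\frac{\rho(x)\rho(y)}{|x-y|^2},\qquad x,y\in\Omega,
$$
satisfies $K(\gamma x,\gamma y)=K(x,y)$. We record the standard distortion estimates.

\begin{lemma}\label{lem:distortion}
Let $D\subset\Omega$ be compact. Then $|\gamma'|\approx|\gamma|^{-1}$ on $D$. For all but finitely many $\gamma$, the function $K(x,\gamma y)^\sigma$ and each of its derivatives are $\bigO(|\gamma|^{-\sigma})$ on $D\times D$, locally uniformly in $\sigma>0$. In particular, $\rho$ is bounded, and $\int_\Omega\rho^\sigma dv_g$ is finite if and only if $\sum|\gamma|^{-\sigma}$ is.
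\end{lemma}

\begin{proof}
We have $|\gamma'(x)|=(1-|a|^2)/|x-a|^2$, where $a=\gamma^{-1}0$ and $1-|a|^2\approx|\gamma|^{-1}$. The points $a$ accumulate only on $\Lambda$, which gives the first claim. The sets $\gamma D$ also accumulate only on $\Lambda$, so $1/K(x,\gamma y)\approx|\gamma|$ with finitely many exceptions.

Now put $X(x):=\rho(x)^{-1}(1,x)$ in Minkowski space. There $\gamma$ acts by a matrix of norm $|\gamma|$, and $X(\gamma x)=\gamma X(x)$. The function $1/K(x,\gamma y)$ is $-2$ times the Minkowski product of $X(x)$ and $\gamma X(y)$. Its derivatives are therefore $\bigO(|\gamma|)$, and the second claim follows.
\end{proof}

For $y\in\Sp^n$ we define, on $\Omega\setminus\{y\}$,
$$
b=b_y(x):=\log\frac{\rho(x)}{|x-y|^2},\qquad\omega:=db_y,\qquad t:=|\omega|_g^2 .
$$
All derivatives are taken in $x$. The metric $g_y:=e^{2b_y}g=|x-y|^{-4}\grd$ is flat, as one sees by an inversion centered at $y$. The vanishing of its Schouten tensor gives the first of the following identities, and the other two follow from it:
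\begin{equation}\label{riccati}
\nabla\omega=A+\omega\otimes\omega-\tfrac t2\,g,\qquad\dvg\omega=J-s_1t,\qquad\nabla t=2A\omega+t\omega .
\end{equation}

\begin{lemma}\label{lem:factor}
For $\alpha\in\R$ let $D_\alpha f:=e^{(\alpha+2)b}\Delta_{g_y}(e^{-\alpha b}f)$. Then $D_{s_1}=P_2$ and
\begin{align}
D_\alpha f&=\Delta f-2(s_1-\alpha)\,\omega\cdot\nabla f+\alpha\big(J+(s_1-\alpha)t\big)f,\label{Dalpha}\\
P_{2k}&=D_{s+2k-2}\cdots D_{s+2}\,D_s,\qquad P_{2k}\big(e^{sb}\big)=0.\label{factor}
\end{align}
\end{lemma}

\begin{proof}
The GJMS operator of $g_y$ is $\Delta_{g_y}^k$. So \eqref{cov} gives $P_{2k}f=e^{(s+2k)b}\Delta_{g_y}^k(e^{-sb}f)$, which proves \eqref{factor} and, for $k=1$, that $D_{s_1}=P_2$. With $r:=s_1-\alpha$ we deduce
$$
D_\alpha f=e^{-rb}P_2(e^{rb}f)=\Delta f-2r\,\omega\cdot\nabla f+\big(s_1J-r\dvg\omega-r^2t\big)f .
$$
By \eqref{riccati}, this is \eqref{Dalpha}.
\end{proof}

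We set
\begin{equation}\label{defR}
R_k:=D_{s+2k-4}\cdots D_s(1)=e^{(s+2k-2)b}\,\Delta_{g_y}^{k-1}\big(e^{-sb}\big).
\end{equation}
By \eqref{riccati} and \eqref{Dalpha}, $R_k$ is a universal polynomial in $\omega$, $A$ and the derivatives of $A$. For example,
\begin{equation}\label{R23}
R_2=s_2(J+t),\qquad R_3=s_3\,P_2(J+2t).
\end{equation}
By Liouville's theorem, every flat metric conformal to $g$ is locally a constant multiple of some $g_y$. Also, $y\mapsto\omega(x)$ is a bijection from $\Sp^n\setminus\{x\}$ onto $T_x^*\Omega$. Thus $g$ satisfies \eqref{cone} exactly when the polynomial $R_k$ is nonnegative at every covector $\omega$.
\medskip

Finally, we recall the construction of Patterson \cite{Patterson} and Sullivan \cite{Sullivan}.

\begin{proposition}\label{prop:PS}
If $\delta>0$, there is a probability measure $\mu$ on $\Lambda$ such that $\mu(\gamma E)=\int_E|\gamma'|^\delta d\mu$ for every $\gamma\in\Gamma$ and every Borel set $E$.
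\end{proposition}

By \eqref{moebius},
\begin{equation}\label{cocycle}
b_{\gamma y}(\gamma x)=b_y(x)-\log|\gamma'(y)| .
\end{equation}
Therefore
\begin{equation}\label{psi}
\psi(x):=\int_\Lambda e^{\delta b_y(x)}\,d\mu(y)
\end{equation}
is a smooth positive function on $M$. \emph{Nayatani's metric} \cite{Nayatani} is $\psi^{2/\delta}g$. When $g$ is replaced by this metric, $\psi$ becomes identically $1$. By \eqref{factor},
\begin{equation}\label{kernel}
P_{2k}\psi=0\qquad\text{if }\delta=s_k .
\end{equation}

\section{The Green's function and coverings}\label{sec:green}

We begin with the consequences of the bound $\delta<s_k$. The series for $G_{2k}$ below underlies the work of Qing and Raske \cite{QingRaske}; for finite $\Gamma$, see also Michel \cite{Michel}. For coercivity we vary the order of the operator, an idea used by Guillarmou and Qing \cite{GuiQing}.

\begin{proposition}\label{prop:series}
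Assume that $\delta<s=s_k$. Then $P_{2k}$ is coercive, and
\begin{equation}\label{series}
G_{2k}(x,y)=b_{n,k}\sum_{\gamma\in\Gamma}K(x,\gamma y)^{s}>0 .
\end{equation}
The mass is positive at every point, unless $(M,g)$ is conformal to the round sphere.
\end{proposition}

\begin{proof}
For $s\le\sigma<n/2$, let $c_\sigma|x|^{-2\sigma}$ be the Riesz kernel of $\Delta^{\sigma-n/2}$ on $\R^n$, so that $c_s=b_{n,k}$. For $f\in C^\infty(M)$ define
$$
\mathcal G_\sigma f(x):=c_\sigma\int_\Omega K(x,y)^\sigma f(y)\,dv_g(y)=c_\sigma\,\rho(x)^\sigma\int_{\Sp^n}\frac{(\rho^{\sigma-n}f)(y)}{|x-y|^{2\sigma}}\,dv_{\grd}(y).
$$
By Lemma \ref{lem:distortion}, $\rho^{\sigma-n}f\in L^1(\Sp^n)$, and $\mathcal G_\sigma$ is an operator on $M$ with the symmetric kernel $c_\sigma\sum_\gamma K(x,\gamma y)^\sigma$. The Green's function of $P_{2k,\grd}$ is $c_s|x-y|^{-2s}$, so \eqref{cov} gives $P_{2k}\mathcal G_sf=f$. Thus $P_{2k}$ is onto. Being self-adjoint, it is invertible, and \eqref{series} holds.
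\smallskip

We next show that $\mathcal G_s$ is positive definite. Near the diagonal, $1/K$ is smooth and equals $d_g^2+\bigO(d_g^3)$. The remaining terms of the series have a smooth sum by Lemma \ref{lem:distortion}. So the $\mathcal G_\sigma$ form a continuous family of classical pseudodifferential operators with principal symbols $|\eta|^{2\sigma-n}$. As for the Riesz potentials, this family extends to $\sigma=n/2$ with $\mathcal G_{n/2}=\mathrm{Id}$. It follows that
$$
T_\sigma:=(1+\Delta)^{\frac{n-2\sigma}4}\,\mathcal G_\sigma\,(1+\Delta)^{\frac{n-2\sigma}4},\qquad s\le\sigma\le \tfrac n2,
$$
is a norm continuous family of self-adjoint operators on $L^2(M)$. Moreover, $T_\sigma-\mathrm{Id}$ has order $-1$ and so is compact.

Each $T_\sigma$ is injective. Indeed, by ellipticity, it is enough to consider a smooth $f$ with $\mathcal G_\sigma f=0$ and $\sigma<n/2$. The potential of the integrable function $\rho^{\sigma-n}f$ then vanishes on $\Omega$, hence almost everywhere on $\Sp^n$. The kernel $|x-y|^{-2\sigma}$ has a positive eigenvalue on each space of spherical harmonics, so $f=0$.

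Thus $0$ never belongs to the spectrum of $T_\sigma$. As $T_{n/2}=\mathrm{Id}$, every $T_\sigma$ is positive definite. In particular all eigenvalues of $P_{2k}$ are positive, and $P_{2k}$ is coercive.
\smallskip

Finally, take $g$ flat near $p$. Near a lift of $p$ we have $g=\lambda^2g_z$ for some $\lambda>0$ and $z\in\Sp^n$. There
$$
\frac1{K(x,y)}=\frac{\lambda^2|x-y|^2}{|x-z|^2|y-z|^2}=d_g(x,y)^2 .
$$
So \eqref{series} gives $\mathfrak m_k(p)=b_{n,k}\sum_{\gamma\ne1}K(p,\gamma p)^s$. This is positive unless $\Gamma$ is trivial, in which case $M=\Omega=\Sp^n$.
\end{proof}

The converse depends on the following lemma, in which conformal geometry plays no role.

\begin{lemma}\label{lem:tower}
Let a finitely generated, residually finite group $\Gamma_0$ act freely, properly and cocompactly by isometries on a Riemannian manifold $X$. Let $L$ be a $\Gamma_0$-invariant, formally self-adjoint elliptic differential operator on $X$. Assume that $L$ is invertible with nonnegative Green's function on $X/\Gamma'$, for every subgroup $\Gamma'$ of finite index. Then for every nonnegative $f\in C_c^\infty(X)$ there is $u\in L^1(X)\cap C^\infty(X)$ such that
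\begin{equation}\label{duality}
\int_Xu\,Lv=\int_Xfv
\end{equation}
for every bounded $v\in C^\infty(X)$ for which $Lv$ has compact support.
\end{lemma}

\begin{proof}
Choose normal subgroups $\Gamma_0\supset\Gamma_1\supset\cdots$ of finite index with trivial intersection. Let $u_j\ge0$ be the $\Gamma_j$-invariant solution of $Lu_j=\sum_{\gamma\in\Gamma_j}f\circ\gamma$. Uniqueness on $X/\Gamma_0$ gives
$$
\sum_{\gamma\in\Gamma_0/\Gamma_j}u_j\circ\gamma=u_0 .
$$
Every term is nonnegative, so $0\le u_j\le u_0$. By elliptic estimates, a subsequence converges in $C^\infty_{\mathrm{loc}}$ to a function $u\ge0$. On any compact set $Lu_j=f$ for large $j$, so $Lu=f$. The elements of any finite subset of $\Gamma_0$ lie in distinct cosets of $\Gamma_j$ for large $j$. Hence $\sum_{\gamma\in\Gamma_0}u\circ\gamma\le u_0$, and $u\in L^1(X)$.

Take $\chi\in C_c^\infty(X)$ with $\sum_\gamma\chi\circ\gamma=1$. For finite $F\subset\Gamma_0$, put $\chi_F:=\sum_{\gamma\in F}\chi\circ\gamma$. Then $\int u\,L(\chi_Fv)=\int f\chi_Fv$. By interior estimates and cocompactness, every derivative of $v$ is bounded. So $L(\chi_Fv)$ is bounded independently of $F$. Letting $F$ increase to $\Gamma_0$, we obtain \eqref{duality} by dominated convergence.
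\end{proof}

\begin{proposition}\label{prop:covers}
If $P_{2k}$ is invertible with nonnegative Green's function on every finite cover of $M$, then $\delta<s_k$.
\end{proposition}

\begin{proof}
The group $\Gamma$ is finitely generated and linear, hence residually finite by Malcev's theorem. Apply Lemma \ref{lem:tower} to $P_{2k}$ on $(\Omega,g)$, with $f\ge0$ and $f\not\equiv0$. For $h\in C_c^\infty(\Omega)$ put
$$
\mathcal Kh:=b_{n,k}\int_\Omega K(\cdot,y)^sh(y)\,dv_g(y)=\rho^s\,P_{2k,\grd}^{-1}\big(\rho^{s-n}h\big).
$$
This function is bounded, and $P_{2k}\mathcal Kh=h$. By \eqref{duality} and the symmetry of $K$,
$$
\int_\Omega uh\,dv_g=\int_\Omega f\,\mathcal Kh\,dv_g=\int_\Omega h\,\mathcal Kf\,dv_g
$$
for every such $h$. Hence $u=\mathcal Kf\gtrsim\rho^s$, because $|x-y|\le2$. Since $u$ is integrable, Lemma \ref{lem:distortion} gives $\delta\le s$. Equality would contradict the invertibility of $P_{2k}$ on $M$, by \eqref{kernel}.
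\end{proof}

\section{Averaging over the limit set}\label{sec:average}

Assume that $\delta>0$, and let $g$ be any metric in the conformal class. We call a function $F(x,y)$ on $\Omega\times\Lambda$ \emph{invariant} if $F(\gamma x,\gamma y)=F(x,y)$ for all $\gamma\in\Gamma$, and all its $x$-derivatives exist and are continuous. Invariant vector fields are defined in the same way. By \eqref{cocycle}, $\omega$ and $t$ are invariant, so the operators $D_\alpha$ preserve invariant functions.

If $F$ is invariant, then $\int_\Lambda Fe^{\delta b}d\mu$ is a function on $M$, by \eqref{cocycle} and Proposition \ref{prop:PS}. We define
$$
\av F:=\int_M\int_\Lambda F(x,y)\,e^{\delta b_y(x)}\,d\mu(y)\,dv_g(x),\qquad c:=s_1-\delta .
$$

\begin{lemma}\label{lem:parts}
For invariant functions $f$ and $h$,
\begin{align}
\av{\omega\cdot\nabla f}&=-\av{(J-ct)f},\label{ibp1}\\
\av{h\,\Delta f}&=\av{\nabla h\cdot\nabla f+\delta\,h\,\omega\cdot\nabla f},\label{ibp2}\\
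\av{f\,P_2f}&=\av{|\nabla f|^2}+\av{\big((c+\tfrac\delta2)J+\tfrac{c\delta}2\,t\big)f^2}.\label{accretive}
\end{align}
Moreover, $c>0$.
\end{lemma}

\begin{proof}
If $V$ is an invariant vector field, then $\int_\Lambda e^{\delta b}V\,d\mu$ is a vector field on $M$. Its divergence has integral zero, so
$$
\av{\dvg V+\delta\,\omega\cdot V}=0 .
$$
The choice $V=f\omega$ gives \eqref{ibp1}, by \eqref{riccati}. The choice $V=h\nabla f$ gives \eqref{ibp2}. Combining the two,
$$
\av{f\Delta f}=\av{|\nabla f|^2}+\tfrac\delta2\av{\omega\cdot\nabla f^2}=\av{|\nabla f|^2}-\tfrac\delta2\av{(J-ct)f^2}.
$$
Adding $s_1\av{Jf^2}$, where $s_1=c+\delta$, we get \eqref{accretive}. Finally, \eqref{ibp1} with $f=1$ reads $\av J=c\av t$. Applied to a conformal metric with $J>0$, this gives $c>0$.
\end{proof}

\begin{proposition}\label{prop:identity}
Let $2\le k<n/2$, and let $R_k$ be as in \eqref{defR}. Then
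\begin{equation}\label{master}
s_k\av{Q_{2k}}=(s_k-\delta)\,\av{\big(J+(\delta+k-1)t\big)R_k}.
\end{equation}
\end{proposition}

\begin{proof}
Let $f$ be invariant, and write $r=s_1-\alpha$. By \eqref{ibp2}, $\av{\Delta f}=\delta\av{\omega\cdot\nabla f}$. So \eqref{Dalpha} and \eqref{ibp1} give
$$
\av{D_\alpha f}=\av{\big((2r-\delta)(J-ct)+\alpha(J+rt)\big)f}=(c+r)\,\av{\big(J+(\delta-r)t\big)f},
$$
where we used $\alpha=c+\delta-r$. Now take $f=R_k$ and $\alpha=s+2k-2$. Then $r=1-k$ and $c+r=s-\delta$, while $D_\alpha R_k=P_{2k}(1)$ by \eqref{factor}.
\end{proof}

We also need the curvature of metrics obtained by averaging flat ones. Formula \eqref{JN} is due to Nayatani \cite{Nayatani}. For the positivity of $Q_4$ in a related Euclidean setting, see Li and Xu \cite{LiXu}. In the next lemma $\delta$ may vanish.

\begin{lemma}\label{lem:moments}
Let $\sigma>0$, and let $\nu$ be a finite positive measure on $\Sp^n$ such that $\int e^{\sigma b_y(x)}d\nu(y)=1$ for all $x\in\Omega$. Assume one of the following:
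\begin{enumerate}
\item[(A)] $\nu$ is supported in $\Lambda$;
\item[(B)] $\sigma=s_k$ with $k\ge2$, and $\nu$ has a smooth positive density on $\Omega$.
\end{enumerate}
Write $\E F:=\int Fe^{\sigma b}\,d\nu$. Then
\begin{equation}\label{JN}
J=(s_1-\sigma)\,\E t .
\end{equation}
In case \textup{(B)} we have $J>0$, and also $Q_4>0$ if $k\ge3$.
\end{lemma}

\begin{proof}
In case (A) we may differentiate freely under the integral sign. In case (B), the derivatives of order $j$ of $e^{\sigma b}$ are $\bigO(|x-y|^{2k-n-j})$, so we may do so up to order $2k-1$. We need two derivatives for $J$ and four for $Q_4$.

Put $a:=s_1-\sigma$, $T:=\E(\omega\otimes\omega)$ and $m:=\tr T=\E t$. Differentiating $\E1=1$ twice and using \eqref{riccati}, we find
$$
\E\omega=0,\qquad A=\tfrac m2\,g-(\sigma+1)T .
$$
Taking the trace gives $J=am$. In case (B), $a=k-1>0$. Also $m>0$, because $\omega(x)$ vanishes for only one $y$.

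Next, \eqref{riccati} and $\E\omega=0$ give $\nabla m=(\sigma+1)\E(t\omega)$ and
\begin{align*}
\dvg\E(t\omega)&=\E\big(2A(\omega,\omega)+t^2+t(J-at)\big)\\
&=(a+1)m^2-2(\sigma+1)|T|^2-(a-1)\E(t^2).
\end{align*}
Moreover, $|A|^2=(\sigma+1)^2|T|^2+(\frac n4-\sigma-1)m^2$ and $\frac n2=a+\sigma+1$. Substituting in \eqref{Q4},
$$
Q_4=(a-1)\Big(2(\sigma+1)^2|T|^2+(\sigma+1)\big(a\,\E(t^2)-m^2\big)+a(a+1)m^2\Big).
$$
Since $\E(t^2)\ge m^2>0$, this is positive when $a>1$.
\end{proof}

\section{The estimate in order six}\label{sec:six}

The following estimate is the main step in the proof of Theorem \ref{thm:six}.

\begin{proposition}\label{prop:six}
Let $n\ge7$ and $\delta>0$. Assume that
\begin{enumerate}
\item either $g$ satisfies $Q_2\ge0$ and $Q_4\ge0$,
\item or $g$ is Nayatani's metric.
\end{enumerate}
Then
\begin{equation}\label{sign}
\int_MQ_6\,\psi\,dv_g=\Big(\frac{n-6}2-\delta\Big)\,\mathcal T\qquad\text{for some }\mathcal T>0 .
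\end{equation}
\end{proposition}

\begin{proof}
The left-hand side of \eqref{sign} is $\av{Q_6}$. Put $B:=J+2t$. By \eqref{master} and \eqref{R23}, the identity in \eqref{sign} holds with
\begin{equation}\label{defT}
\mathcal T:=\av{(B+\delta t)\,P_2B}=\av{B\,P_2B}+2\delta\av{t\,P_2t}+\delta\av{t\,P_2J}.
\end{equation}
In both cases $J\ge0$. For Nayatani's metric this follows from $c>0$ and Lemma \ref{lem:moments}, applied with $\nu=\mu$ and $\sigma=\delta$. Also $J\not\equiv0$, since $Y_1>0$. Therefore \eqref{accretive} gives
\begin{equation}\label{twoterms}
\av{t\,P_2t}\ge0,\qquad\av{B\,P_2B}\ge\tfrac\delta2\av{JB^2}>0 .
\end{equation}
It remains to estimate the last term of \eqref{defT}.
\smallskip

\noindent{\bf Case (1):} By \eqref{Q4},
$$
P_2J=Q_4+2|A|^2-J^2\ge-J^2 .
$$
Since $B^2\ge8Jt$, we obtain $\delta\av{t\,P_2J}\ge-\frac\delta8\av{JB^2}$. With \eqref{twoterms}, this gives $\mathcal T\ge\frac{3\delta}8\av{JB^2}>0$.
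\smallskip

\noindent{\bf Case (2):} The function $P_2J$ does not depend on $y$, and $\int_\Lambda t\,e^{\delta b}d\mu=J/c$ by \eqref{JN}. Hence
$$
\av{t\,P_2J}=\frac1c\int_MJ\,P_2J\,dv_g=\frac1c\int_M\big(|\nabla J|^2+s_1J^3\big)\,dv_g\ge0,
$$
and again $\mathcal T>0$.
\end{proof}

For Nayatani's metric $\psi\equiv1$, so \eqref{sign} determines the sign of its total $Q$-curvature. Together with \eqref{kernel}, this gives the following.

\begin{corollary}\label{cor:sign}
Let $n\ge7$. If $\delta>\frac{n-6}2$, then $Y_3(M,g)<0$. If $\delta=\frac{n-6}2$, then Nayatani's metric has $Q_6\equiv0$, and in particular $Y_3(M,g)\le0$.
\end{corollary}

\section{Proofs of the main results}\label{sec:proofs}

\noindent{\bf Proof of Theorem \ref{thm:all}:}
The implication (i)$\Rightarrow$(iii) is Proposition \ref{prop:covers}. A subgroup of finite index in $\Gamma$ has the same Poincar\'e exponent as $\Gamma$. So Proposition \ref{prop:series} shows that (iii) implies (i), as well as the final assertions of the theorem.

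Assume (ii), and take $g=\widehat g$. Then $R_k\ge0$ by \eqref{defR}. If $\delta\ge s_k$, the right-hand side of \eqref{master} is nonpositive while the left-hand side is positive. This contradiction proves (iii).

Conversely, assume (iii). The function $v:=P_{2k}^{-1}(1)$ is positive by \eqref{series}. Replacing $g$ by $v^{2/s}g$, we may assume that $Q_{2k}>0$. The identity $1=P_{2k}^{-1}(sQ_{2k})$ then reads
\begin{equation}\label{representation}
1=\int_\Omega e^{sb_y(x)}\,d\nu(y),\qquad d\nu:=s\,b_{n,k}\,\rho^sQ_{2k}\,dv_g,
\end{equation}
and $\nu$ is finite by Lemma \ref{lem:distortion}. Lemma \ref{lem:moments} gives $Q_2>0$.

It remains to check \eqref{cone}. Locally, a conformal chart is the restriction of a M\"obius map from $\Sp^n$ to $\R^n\cup\{\infty\}$. If $g=u^{2/s}|dx|^2$ in these coordinates, then $K(x,y)^s=u(x)^{-1}u(y)^{-1}|x-y|^{-2s}$, now with the Euclidean distance. Thus \eqref{representation} says that $u$ is the convolution of $|x|^{2k-n}$ with a positive measure. Since $\Delta^{k-1}|x|^{2k-n}$ is a positive multiple of $|x|^{2-n}$, we get $\Delta^{k-1}u>0$. This proves (ii). \qed
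\medskip

\noindent{\bf Proof of Theorem \ref{thm:six}:}
Assume (e). Proposition \ref{prop:series} gives (d) and the assertion on the mass. The metric satisfying \eqref{representation} with $k=3$ has $Q_6>0$, and it has $Q_2,Q_4>0$ by Lemma \ref{lem:moments}. This gives (c). Clearly (c) implies (b), and (d) implies (a) by the Sobolev inequality.

Corollary \ref{cor:sign} shows that (a) implies (e). Finally, let $g$ be a metric as in (b), and suppose that $\delta\ge\frac{n-6}2$. The left-hand side of \eqref{sign} is then positive and the right-hand side is not. Hence (b) implies (e). \qed
\medskip

\noindent{\bf Proof of Corollary \ref{cor}:}
The case of the round sphere is classical. Otherwise $P_{2k}$ is coercive, and its Green's function and its mass are positive. On a locally conformally flat manifold, these hypotheses give a smooth positive minimizer by \cite[Section 3]{MazVetois}. They also give a uniform bound for $\|u\|_{C^{2k}}+\|1/u\|_{C^{2k}}$ over all solutions of eq. \eqref{eq:Q}, by \cite[Theorem 1.1]{MazPrem}. With elliptic regularity, this proves (1) and (2).

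By \eqref{moebius} and Lemma \ref{lem:distortion}, $\dist(x,\Lambda)\gtrsim\rho(x)$. So for $\delta<\sigma<n$,
$$
\int_\Omega\dist(x,\Lambda)^{\sigma-n}\,dv_{\grd}\lesssim\int_\Omega\rho^\sigma\,dv_g<\infty .
$$
As $\Lambda$ has measure zero, its $\varepsilon$-neighborhood has volume $\bigO(\varepsilon^{n-\sigma})$. Its upper Minkowski dimension is therefore at most $\delta<\frac n2-k$.

We now argue as in \cite{SchoenYau}. Let $2\le i\le\frac n2+k-1$. A smooth map $\Sp^i\to\Omega$ extends to a smooth map from the $(i+1)$-ball into $\Sp^n$. Since $i+1+\delta<n$, almost every small rotation of this extension misses $\Lambda$. So $\pi_i(M)=\pi_i(\Omega)=0$, which is (3).

If $n\le2k+2$, then $\delta<1$. By Izeki \cite{Izeki}, a closed locally conformally flat manifold with positive scalar curvature and $\delta<1$ has a finite cover of the form stated in (4); compare \cite{CHY}. \qed

\appendix
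\section{Examples in order eight and higher}\label{app}

We prove Theorem \ref{thm:sharp}. Fix $k\ge4$, and put $n:=2k+1$ and $d:=k-1\ge3$, so that $s=\frac12$. The product $\Sp^{2d-1}\times\Hy^4$ has dimension $n$ and is locally conformally flat. Its scalar curvature is $(2k-3)(2k-4)-12>0$.
\medskip

\noindent{\bf The operator.}
We recall the factorization of $P_{2k}$ on this product; compare \cite{CaseMal}. In the half-space model, the metric is $r^{-2}g_0$, where $g_0=|dx|^2+dr^2+r^2d\theta^2$ is flat. Here $x\in\R^3$, $r>0$ and $\theta\in\Sp^{2d-1}$. So $P_{2k}f=r^{n-s}\Delta_{g_0}^k(r^{-s}f)$.

Let $Z_\ell$ be a spherical harmonic of degree $\ell$. On functions $Z_\ell(\theta)\varphi(x,r)$, the operator $P_{2k}$ acts on $\varphi$ by an isometry invariant differential operator, hence by a polynomial in $\Delta_{\Hy}$. Testing with $\varphi=r^z$, for which $\Delta_{\Hy}r^z=z(3-z)r^z$, identifies this polynomial as
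\begin{equation}\label{product}
\prod_{j=0}^{k-1}\Big(\Delta_{\Hy}+\big(\ell+2j+\tfrac12\big)\big(\ell+2j-\tfrac52\big)\Big).
\end{equation}
For $\ell\ge3$ all the constants in \eqref{product} are positive. For $\ell=0$ the first two factors multiply to $(\Delta_{\Hy}-\frac54)^2$, and the other constants are positive. We remove the degrees $\ell=1,2$ by passing to a quotient of the sphere.
\medskip

\noindent{\bf The space form.}
We use a classical group; see Wolf \cite{Wolf}. Choose a prime $p\equiv1\pmod d$ and an integer $q$ of multiplicative order $d$ modulo $p$. On the standard basis $e_0,\dots,e_{d-1}$ of $\C^d$, define unitary maps by
$$
Ue_j=e^{2\pi iq^j/p}e_j,\qquad Ve_j=e_{j-1}\quad(j\ge1),\qquad Ve_0=e^{2\pi i/d}e_{d-1}.
$$
Then $VUV^{-1}=U^q$ and $V^d=e^{2\pi i/d}\,\mathrm{Id}$. So $U$ and $V$ generate a group $H$ of order $pd^2$.

By Sylow's theorems, an element of prime order is either a power of $U$, or conjugate to a power of $V^d$ and hence scalar. In neither case does it have the eigenvalue $1$. Thus $H$ acts freely on $\Sp^{2d-1}$.

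No nonzero real linear form is $H$-invariant. An invariant real quadratic form is Hermitian, because it is fixed by $V^d$ and $d\ge3$. It is diagonal because it is fixed by $U$, and then it is a multiple of $|z|^2$ because it is fixed by $V$. Hence $\Sigma:=\Sp^{2d-1}/H$ carries no spherical harmonics of degree $1$ or $2$.
\medskip

\noindent{\bf The Yamabe invariant.}
Let $N$ be any closed hyperbolic $4$-manifold. By \eqref{product}, $P_{2k}\ge0$ on $\Sigma\times N$, and the constants are eigenfunctions with a positive eigenvalue. In particular $Q_{2k}>0$. Let $\Pi$ be the $L^2$ projection onto the finite dimensional kernel of $P_{2k}$. For $u>0$,
$$
\|\Pi u\|_{H^k}^2\lesssim\Big(\int u\Big)^2\lesssim\int u\,P_{2k}u,\qquad\|u-\Pi u\|_{H^k}^2\lesssim\int u\,P_{2k}u .
$$
By the Sobolev inequality, $Y_k(\Sigma\times N)>0$.
\medskip

\noindent{\bf Failure of the positivity condition.}
Suppose that \eqref{positivity} holds on $\Sigma\times N'$ for every finite cover $N'$ of $N$. Then Lemma \ref{lem:tower} applies with $X=\Sigma\times\Hy^4$ and $\Gamma_0=\pi_1(N)$. In the ball model of $\Hy^4$, let
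$$
v(z):=\int_{\Sp^3}\Big(\frac{1-|z|^2}{|z-\zeta|^2}\Big)^{1/2}d\zeta ,
$$
where $d\zeta$ is the uniform probability measure. Then $\Delta_{\Hy}v=\frac54v$. The sixth power of the integrand has integral $1$, so $0<v\le1$ by H\"older's inequality. By \eqref{product}, $P_{2k}v=0$ on $X$. Now \eqref{duality} gives $\int_Xfv=0$ for every nonnegative $f\in C_c^\infty(X)$, which is absurd. So \eqref{positivity} fails on some $\Sigma\times N'$, and Theorem \ref{thm:sharp} is proved. \qed

\end{document}
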